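\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\SP{{\rm \widehat{S}}}
\def\ket#1{|#1\rangle}
\def\te{\tilde e}
\def\tf{\tilde f}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\proof{\noindent{\it Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Canonical bases and spin decomposition numbers in small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the canonical basis of the basic $U_q(A^{(2)}_{2n})$-module with the
indecomposable projective characters of the spin symmetric groups $\SP_m$ in
characteristic $p=2n+1\ge5$. They agree in every block of weight at most two,
and for every such $p$ they disagree in weight four. The Leclerc--Thibon
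conjecture, stated for $m<p^2$, is thus true for $m<3p$ and false for $m=4p$.
\end{abstract}

\section{Introduction}

By Ariki's proof \cite{Ar} of the conjecture of \cite{LLT}, the canonical basis
of the basic $U_q(A^{(1)}_{e-1})$-module gives the decomposition numbers of Hecke
algebras of type $A$ at a complex root of unity. James's conjecture, which would
have extended this to symmetric groups of degree less than $p^2$, was disproved
by Williamson \cite{Wi}; see also \cite{Sp}.

Leclerc and Thibon \cite{LT} developed the spin counterpart of this picture.
They showed that the canonical basis $\{G(\mu)\}$ of the basic
$U_q(A^{(2)}_{2n})$-module is unitriangular over $\Z[q]$ in the Fock space, and
that at $q=1$ it spans the same $\Q$-vector space as the self-associate
projective spin characters in characteristic $p=2n+1$
\cite[Theorems 4.1 and 6.1]{LT}. Part (i) of their Conjecture 6.2, which we call
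the LT conjecture, asserts that for $m<p^2$ the $G(\mu)$ give the indecomposable
projective characters of $\SP_m$, up to association and powers of 2.

This is known for blocks of weight one, by results of M\"uller \cite{Mu} and
Fayers \cite{F1}. Fayers, Kleshchev and Morotti \cite{FKM} proved it for RoCK
blocks of abelian defect, building on \cite{KL,F2}. In weight two, Fayers
\cite{F1} computed all the $G(\mu)$ and expressed the expectation that they give
the decomposition numbers. He also reports there that Tsuchioka found the
conjecture to be false in general, because it predicts negative decomposition
numbers. We know of no published account of the primes or degrees in which it
fails.

In this note we prove the conjecture, in graded form, for all blocks of weight at
most two and all $p\ge5$ (Theorem \ref{TH1}). Fayers's formulas therefore give
the decomposition numbers of these blocks. We then show that for every $p\ge5$
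the conjecture fails in weight four, already for $m=4p$, and we compute the
correct column of the decomposition matrix (Theorem \ref{TH2}). It follows that
$p=3$ is the only odd prime for which the conjecture is true. For any other, the
first failure occurs between $m=3p$ and $m=4p$. We do not decide the case of
weight three, on which the exact threshold depends.

The first proof moves a hypothetical discrepancy from block to block along the
crystal graph. This method is familiar for symmetric groups \cite{F3}, and for
perfect bases in general \cite{BeK,Ba}. For $p\ge7$ the counterexample lives in
a subalgebra of type $C_3$. It was suggested by Leclerc's imaginary vectors
\cite{Le} and by the negative structure constants found in that type by
Tsuchioka \cite{Ts}; his negative coefficients in tensor powers are recorded in
\cite{BD}.

\section{The Fock space and its crystal graph}

Throughout, $p=2n+1\ge5$ is prime. We number the simple roots as in \cite{F1}, so
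that our $i$ is the $n-i$ of \cite{LT}. Thus $q_i=q^{d_i}$, where $d_0=1$, $d_n=4$
and $d_i=2$ otherwise. We write $[r]=(q^r-q^{-r})/(q-q^{-1})$ and
\[
\ov b=p-b,\qquad b'=p+b,\qquad \ov b{}'=2p-b .
\]
The union of the parts of $\lambda$ and $\mu$ is denoted by $\lambda\sqcup\mu$.

We first recall some facts from \cite{KMPY,LT,F1}. The Fock space has a basis
$\ket\lambda$ indexed by the partitions in which only multiples of $p$ may be
repeated. Such a partition is \emph{restricted} if
$\lambda_r-\lambda_{r+1}\le p$ for all $r$, with strict inequality when
$p\mid\lambda_r$. The restricted partitions are the vertices of the crystal graph
of the basic module $V$, generated by $\ket\emptyset$.

The \emph{$i$-signature} of $\lambda$ is obtained by reading its parts in
increasing order. For $i\ge1$, write $+$ for a part congruent to $i$ or $-i-1$
modulo $p$, and $-$ for a part congruent to $i+1$ or $-i$. For $i=0$, start with
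a $+$, and write $++$, $-+$, $--$ for a part congruent to $-1$, $0$, $1$
respectively. Repeatedly cancelling adjacent pairs $+-$ leaves
$-^{\ve_i(\lambda)}+^{\varphi_i(\lambda)}$. The operator $\tf_i$ raises by one the
part carrying the first surviving $+$. The initial $+$ of the $0$-signature
stands for a new part 1.

For $\lambda$ with distinct parts, $f_i\ket\lambda$ is the sum of the vectors
obtained by raising one part that carries a $+$. The coefficient is $q_i^N$, where
$N$ is the number of $+$ minus the number of $-$ preceding the signs of that part.
It is multiplied by $[2]$ if the part is a positive multiple of $p$. Terms in
which a part prime to $p$ is repeated are zero. For $i\ge1$, $e_i$ similarly
lowers a part carrying a $-$, with coefficient $q_i^{-N}$, where $N$ is now
counted on the larger parts.

For $1\le i\le n$, the parts congruent to $\pm i$ form \emph{runner} $i$. Let
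$y_i$ be the number of parts congruent to $i$ minus the number congruent to $-i$.
The smallest partition with a given vector $y$ is a \emph{core} $\tau$. Its
runner $i$ carries $i,i+p,\ldots$ if $y_i>0$ and $\ov i,\ov i+p,\ldots$ if
$y_i<0$, with $|y_i|$ parts in either case. The \emph{weight} of $\lambda$ is
$w=(|\lambda|-|\tau|)/p$. The pair $(y,w)$ labels a weight space of the Fock
space, which we call a \emph{block}.

The integers $k_i=\varphi_i-\ve_i$ depend only on the block:
\[
k_0=1-2y_1,\qquad k_i=y_i-y_{i+1}\quad(0<i<n),\qquad k_n=y_n .
\]
The reflection $s_i$ acts on the crystal as $\tf_i^{k_i}$ if $k_i\ge0$, and as
$\te_i^{-k_i}$ otherwise. It preserves $w$. On $y$, the reflection $s_0$ replaces
$y_1$ by $1-y_1$, $s_n$ changes the sign of $y_n$, and the other $s_i$ exchange
$y_i$ and $y_{i+1}$. We call $i$ an \emph{ascent} if $k_i>0$ and a \emph{descent}
if $k_i<0$. Lists of reflections are always applied from left to right.

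Applying $f_i$ changes $w$ by $d_i(k_i-1)/2$. Put $\rho_i=\min(\ve_i,\varphi_i)$.
Then both ends of the $i$-string through $\lambda$ have weight
\begin{equation}\label{COST}
w-\tfrac12\,d_i\,\rho_i(\rho_i+|k_i|).
\end{equation}

\begin{lemma}\label{LCOST}
Let $\lambda$ be restricted of weight $w\le2$. Then $\rho_i(\lambda)\le1$ for all
$i$. Suppose that $k_i\ne0$.

{\rm(i)} If $\rho_i(\lambda)=1$, then either $i=0$ and $|k_0|\in\{1,3\}$, or
$0<i<n$ and $|k_i|=1$. Unless $i=0$ and $|k_0|=1$, we have $w=2$ and both ends of
the string are cores.

{\rm(ii)} Let $0<i<n$. If $|k_i|\ge2$, or if $\lambda$ has a part divisible by
$p$, then $\rho_i(\lambda)=0$ and $s_i$ simply exchanges the contents of runners
$i$ and $i+1$.
\end{lemma}

\proof
Everything except (ii) follows from (\ref{COST}). For (ii), delete the pairs $+-$
coming from two parts $c,c+1$. If signs of both kinds remained, lowering or
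raising one part would give a partition of weight $w-|k_i|-1$. This is either
negative, or zero while a part divisible by $p$ is present. Both are impossible.
\qed

\section{The canonical basis and the projective basis}

The Fock space carries a contravariant form $\langle\,\cdot\,|\,\cdot\,\rangle$
for which the $\ket\lambda$ are orthogonal, with norms in $1+q\Z[q]$. By
\cite[Theorem 4.1]{LT}, $G(\mu)$ is the unique bar-invariant vector of $V$ that
has coordinates in $\Z[q]$ and is congruent to $\ket\mu$ modulo $q$. In
particular $\langle G(\mu)|G(\nu)\rangle\in\delta_{\mu\nu}+q\Z[q]$.

Put $\pi(\lambda)=\sum_r\lfloor\lambda_r/p\rfloor$, and give $q^a\ket\lambda$ the
parity of $a+\pi(\lambda)$. The formulas for $e_i$ and $f_i$ show that they
preserve parity, and each $G(\mu)$ is homogeneous by the parity theorem of
\cite{F1}.

The second basis comes from the cyclotomic quiver Hecke superalgebras of highest
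weight $\Lambda_0$ over $\ov{\bf F}_p$. By the categorification theorem of Kang,
Kashiwara and Oh \cite{KKO}, their self-dual indecomposable graded projective
modules give bar-invariant weight vectors $P(\mu)$, indexed by restricted
partitions. These form a $\Z[q,q^{-1}]$-basis of the lattice spanned by the
$G(\mu)$. We use the following known properties.

\begin{itemize}
\item[(P1)] On this basis, $e_i^{(r)}$ and $f_i^{(r)}$ have matrix entries in
$\N[q,q^{-1}]$.

\item[(P2)] $\langle P(\mu)|P(\nu)\rangle$ is the graded dimension of a space of
homomorphisms. It lies in $\N[q,q^{-1}]$, and has positive constant term when
$\mu=\nu$.

\item[(P3)] The subspace $f_i^rV$ is spanned by the $P(\mu)$ with
$\ve_i(\mu)\ge r$. If $\ve_i(\mu)=0$ and $r\le\varphi_i(\mu)$, then
$f_i^{(r)}P(\mu)\equiv P(\tf_i^r\mu)$ modulo $f_i^{r+1}V$.

\item[(P4)] Specialize at $q=1$ and identify the classical Fock space with spin
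characters as in \cite[Sections 5 and 6]{LT}. The $P(\mu)$ then become, up to
powers of 2, the columns of the reduced decomposition matrices. These columns are
the self-associate indecomposable projective characters and the sums of associate
pairs of the others.

\item[(P5)] In a RoCK block of weight $w<p$, that is when $y_1\ge w$ and
$y_{i+1}-y_i\ge w-1$ for all $i$, we have
$\langle P(\mu)|P(\mu)\rangle\in1+q\N[q]$.
\end{itemize}

For (P1)--(P3) see \cite{KKO,KL}. Property (P3) says that the dual basis is a
strong perfect basis, and it also holds for $G$ \cite{K}. Property (P4) combines
\cite{BK1,BK2} with the Morita superequivalences of \cite{KKT}, which respect
$i$-induction up to factors 2; see \cite[Chapter 5]{KL}. Property (P5) follows
from the theorem of Kleshchev and Livesey \cite{KL} that such a block is graded
Morita superequivalent to the wreath product of a Brauer tree superalgebra with
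${\rm S}_w$.

A column of the reduced decomposition matrix has coprime entries. Indeed, it has
scalar product 1 with a Brauer character, which is an integral combination of
ordinary characters. So if $P(\mu)=G(\mu)$, this column is exactly the vector
$\underline{\underline G}(\mu)$ predicted in \cite{LT}.

Define the \emph{adjustment coefficients} $a_{\nu\mu}\in\Z[q,q^{-1}]$ by
\[
P(\mu)=\sum_\nu a_{\nu\mu}\,G(\nu).
\]

\begin{lemma}\label{LMOVE}
{\rm(i)} If $\ve_i(\nu)<\ve_i(\mu)$, then $a_{\nu\mu}=0$. If
$\ve_i(\nu)=\ve_i(\mu)$, then $a_{\nu\mu}$ is unchanged when $\mu$ and $\nu$ are
moved simultaneously along their $i$-strings. In particular $a_{\mu\mu}=1$.

{\rm(ii)} If $\langle P(\mu)|P(\mu)\rangle\in1+q\Z[q]$, then $P(\mu)=G(\mu)$.
\end{lemma}

\proof
Part (i) follows from (P3) for both bases, because $f_i^{(r)}$ induces an
isomorphism between the relevant weight spaces of $V/f_iV$ and
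$f_i^rV/f_i^{r+1}V$. For (ii), the $a_{\nu\mu}$ are bar-invariant. Looking at the
lowest power of $q$ in the norm shows that they are integers with
$\sum_\nu a_{\nu\mu}^2=1$.
\qed

In one case we shall need the grading in a more precise way.

\begin{lemma}\label{LPAR}
Assume that $P=G$ in weight one. Let $\mu,\nu$ lie in a block of weight two with
$k_0=1$, and suppose that $\rho_0(\mu)=0$, $\rho_0(\nu)=1$ and
$\pi(\mu)\not\equiv\pi(\nu)\pmod 2$. Put $\mu^+=\tf_0\mu$. If
$P(\mu^+)=G(\mu^+)$, then $a_{\nu\mu}=0$.
\end{lemma}

\proof
Let $\kappa$ run over the restricted partitions in the block of $\tf_0^2\nu$.
This block has weight one and $k_0=-3$, and it is killed by $f_0$. By (\ref{COST})
no longer $0$-string meets these blocks, so (P3) gives
$e_0^{(r)}G(\kappa)=G(\te_0^r\kappa)=P(\te_0^r\kappa)$ for $r\le3$. Write
\[
f_0G(\mu^+)=\sum_\kappa c_\kappa G(\kappa),
\]
\begin{equation}\label{TWO}
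e_0G(\mu^+)=G(\mu)+\sum_\kappa\hat b_\kappa\,e_0^{(2)}G(\kappa)
           =P(\mu)+\sum_\kappa b_\kappa\,e_0^{(2)}G(\kappa).
\end{equation}
All these coefficients are bar-invariant. For $\kappa=\tf_0^2\nu$ we have
$a_{\nu\mu}=\hat b_\kappa-b_\kappa$.

Decompose into isotypic components for the subalgebra attached to $i=0$:
\[
G(\mu^+)=u+\sum_\kappa\gamma_\kappa\,e_0G(\kappa),\qquad
G(\mu)=e_0u+\sum_\kappa\gamma'_\kappa\,e_0^{(2)}G(\kappa),\qquad f_0u=0 .
\]
The components are orthogonal and the canonical basis is orthonormal modulo $q$.
Hence the rational functions $\gamma_\kappa$ and $\gamma'_\kappa$ vanish at $q=0$.
Now $c_\kappa=[3]\gamma_\kappa$ and
$\hat b_\kappa=[2]\gamma_\kappa-\gamma'_\kappa$. It follows that $\hat b_\kappa$ is
an integer and that $c_\kappa\in\hat b_\kappa[2]+\Z$.

Take $\kappa=\tf_0^2\nu$. Since $e_0G(\mu^+)$ is homogeneous and
$\pi(\mu)\not\equiv\pi(\nu)$, we get $\hat b_\kappa=0$, so $c_\kappa$ is an
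integer. Applying $f_0^{(2)}$ to (\ref{TWO}) and using (P1) gives
$[2]c_\kappa-[3]b_\kappa\in\N[q,q^{-1}]$, with $b_\kappa\in\N[q,q^{-1}]$. This
forces $b_\kappa=0$.
\qed

\section{Blocks of weight at most two}

\begin{theorem}\label{TH1}
Let $p\ge5$. If $\mu$ has weight at most two, then $P(\mu)=G(\mu)$. In particular
the LT conjecture holds for every block of weight at most two, whatever its
degree.
\end{theorem}

The proof occupies this section. Call $(\mu,\nu)$ \emph{bad} if $\mu\ne\nu$ and
$a_{\nu\mu}\ne0$. Suppose that bad pairs exist in some weight $w\le2$, and take
$w$ minimal. Bad pairs of weight $w$ obey two rules.

\begin{itemize}
\item[(R1)] We have $\rho_i(\mu)=0$ for all $i$. Otherwise
$\rho_i(\mu)=\rho_i(\nu)=1$ by Lemmas \ref{LCOST} and \ref{LMOVE}, and the tops of
the two strings form a bad pair of smaller weight.

\item[(R2)] If $\rho_i(\nu)=0$ or $k_i=0$, then $(s_i\mu,s_i\nu)$ is bad, by Lemma
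\ref{LMOVE}. We then say that $s_i$ is \emph{allowed}. It preserves
$\pi(\mu)-\pi(\nu)$ modulo 2, because divided powers are homogeneous.
\end{itemize}

To eliminate a pair, it thus suffices to reach by allowed reflections either a
block where $k_i\ge0$ and $\ve_i(\mu)>0$, or a RoCK block, where $P=G$ by (P5)
and Lemma \ref{LMOVE}(ii).

\subsection{Terminal pairs}

Apply allowed descents as long as possible. We reach a \emph{terminal} pair, for
which $\rho_i(\nu)=1$ at every descent $i$. By (R1) we have
$\ve_i(\mu)=\max(0,-k_i)$, so there is at least one descent.

There is exactly one. By Lemma \ref{LCOST}, $n$ is not a descent. Suppose that
$0<j<n$ is a descent and that $i$ is another one. Then $\tf_j\nu$ is a core. The
signature rule gives $\varphi_i(\tf_j\nu)\ge\varphi_i(\nu)=1$, so $k_i$ increases
by at least 2 under $\tf_j$. This requires $i=0$, $j=1$ and $k_0=-1$, that is
$(y_1,y_2)=(1,2)$. Then $\nu$ is obtained by applying $\tf_1^2$ to a core with
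$(y_1,y_2)=(3,0)$. Its parts on runners 1 and 2 are $2$, $p+2$, $2p+1$, whence
$\varphi_0(\nu)=0$, a contradiction.

Let $j$ be the descent and $\tau$ the core. Since $k_i\ge0$ for $i\ne j$, Lemma
\ref{LCOST} leaves three cases:
\[
\begin{array}{lll}
{\rm(A)}& y=(0^j,1^z,0^{n-u}), & 0\le j<u\le n,\quad z=u-j;\\[2pt]
{\rm(B)}& y=(0^x,(-1)^z,0^{n-j}), & 0\le x<j<n,\quad z=j-x;\\[2pt]
{\rm(C)}& 2=y_1\ge y_2\ge\cdots\ge y_n\ge0, & j=0.
\end{array}
\]
Except in case (A) with $j=0$, we have $w=2$ and $\nu$ is the next-to-last vertex
of a string starting at a core. Explicitly, $\nu$ is
\begin{equation}\label{NU}
\tau\sqcup(j',\ov j)\ \mbox{ in (A)},\qquad
\tau\sqcup(\ov{j+1}{}',j+1)\ \mbox{ in (B)},\qquad
\tau\sqcup(2p)\ \mbox{ in (C)}.
\end{equation}

In cases (A) and (B) we have $\ve_i(\mu)=\delta_{ij}$. Such partitions are
described by walks, as in the treatment of Jantzen--Seitz partitions in
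\cite{FLOTW}. Put an extra $+$ in front of the $j$-signature, so that every $-$ in
every signature cancels. While reading the parts in increasing order, record the
available signs $+$ by a token on $\{0,\ldots,n\}$, which starts at $j$. Position
$c\ge1$ stands for one $+$ in the $c$-signature, and position $0$ for two in the
$0$-signature. If $j\ge1$, one further $+$ is always available in the
$0$-signature. Each part is then of one of three kinds.
\begin{itemize}
\item[$U$:] a part $rp+c$, moving the token from $c-1$ to $c$.
\item[$D$:] a part $rp-c$, moving it from $c$ to $c-1$.
\item[$F$:] a part $rp$, leaving it in place. If $j=0$, this can happen only at
position 0.
\end{itemize}
The walk ends at $u$ in case (A) and at $x$ in case (B). Call $r$ the \emph{level}
of the part. As $\mu$ is restricted, the word in $U,D,F$ determines the levels. It
does not begin with $F$. The level starts at 0 and increases by one exactly at an
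initial $D$ and at each $UD$, $UF$ or $FD$. The core has word $U^z$ or $D^z$, and
$w$ is the sum of the levels of $\mu$ minus that of $\tau$.

\subsection{Case (A)}

For $j\ge1$ the possible words of $\mu$ are
\[
U^{z+2}D^2,\quad U^zDU,\quad U^{z+1}DF,\quad U^zF^2,\quad U^{z-1}FU\ \ (z\ge2).
\]
For $j=0$ only the first two occur, together with $U^{z+1}D$ in weight one. The
smallest part of $\mu$ is always $j+1$.

Suppose first that the word has no $F$. Apply $s_u,s_{u-1},\ldots,s_{j+1}$, each
of which is an ascent at its turn. They are allowed if $j\ge1$, because by
(\ref{NU}) the relevant signatures of $\nu$ are those of a core.

If $j=0$, then $\te_0^2\nu$ has weight at most one and core
$(\ov1,u,\ldots,2)$. Being restricted, it contains the part $\ov1$, and its
$0$-signature is $+,++$ or $+,++,-+$. Hence $\nu$ has a part $p$, and the
reflections are allowed by Lemma \ref{LCOST}.

The partition $\mu$ contains $j+1,\ldots,u$, and the $+$ of $u$ in the
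$u$-signature is cancelled by $u+1$ or by $\ov u$. None of these parts is
therefore moved. At the end $k_j\ge0$, while the smallest part $j+1$ gives
$\ve_j(\mu)>0$. This contradicts (R1).

Suppose next that the word contains $F$, so that $j\ge1$. Apply
$s_0,s_1,\ldots,s_{j-1}$. The parts $\ov j$ and $j'$ of $\nu$ cancel each other in
the $(j-1)$-signature and do not enter the earlier ones, so these reflections are
allowed. In $\mu$ they turn a part $p$ into $j'$ and change nothing else. At the
end $k_j=0$ and the smallest part is still $j+1$, again contradicting (R1).

\subsection{Case (C)}

We move the pair to a RoCK block. Let $\theta$ be the list
\[
s_1,s_2,\ldots,s_n,s_{n-1},\ldots,s_1,s_0 .
\]
It increases $y_1$ by one and fixes the other entries of $y$. For $i=1,\ldots,n$
in turn, bring runner $i$ to the first position by $s_{i-1},\ldots,s_1$, and
repeat $\theta$ until its entry equals $4(n+1-i)$. The final vector
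$y=(4,8,\ldots,4n)$ labels a RoCK block.

We must check that all steps are allowed. When the current runner meets a runner
already treated, we have $|k_i|\ge2$, and the two are simply exchanged. When the
current runner has entry $e$ at the start of $\theta$, the final $s_0$ has
$k_0=2e+1$. By Lemma \ref{LCOST} this $s_0$ is allowed if $e\ge2$. The other steps
are allowed as long as $\nu$ has a part divisible by $p$. The checks below also
show that untreated runners keep the parts they have in the core.

The runners with entry 2 are treated first. Throughout this stage $\nu$ is a core
with one additional part $2p$.

Next come the runners with entry 1. At the first $s_0$ of such a runner, the
signature of $\nu$ is $+,++,-+$, given by the part $\ov1$ and a part $p$ or $2p$.
So this step is allowed, and afterwards $\nu$ has a part $p$. At its later steps
$s_0$ both $\ov1$ and $p$ are present, and $\nu$ retains a part $p$.

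Last come the runners with entry 0. At the first $s_0$ of such a runner, the
signature is $+$ or $+,-+$. So this step is allowed. Afterwards the runner carries
a single part, and $\nu$ has no part divisible by $p$. During the second $\theta$
this runner meets only treated runners and empty ones. At an empty runner the
signature is a single $+$, and at $s_0$ it is $+,++$. From then on its entry is at
least 2, and Lemma \ref{LCOST} allows every step.

This eliminates case (C).

\subsection{Case (B)}

Put $b=j+1$. The levels of $\mu$ sum to $z+2$, and its word has $z$ more letters
$D$ than $U$. The possibilities are as follows.
\[
\begin{array}{lll}
U^2D^{z+2}:&\mu_1=\tau\sqcup(\ov b,\ov{b+1},b+1,b),&\\[2pt]
UD^{z+1}F:&\mu_2=\tau\sqcup(p,\ov b,b),&\\[2pt]
D^zF^2:&\mu_3=\tau\sqcup(p,p),&\\[2pt]
D^{z+1}U:&\mu_4=\tau\sqcup(x',\ov x)&(x\ge1),\\[2pt]
D^{z-1}FD:&\mu_5=(\ov{x+1}{}',p,\ov{x+2},\ldots,\ov j)&(z\ge2).
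\end{array}
\]

\emph{Suppose that $x\ge1$.} For $\mu_1,\mu_2,\mu_4$ apply $s_x,\ldots,s_{j-1}$.
These do not involve runner $b$, so they are allowed. At the end $k_j=0$. The
smallest part of $\mu$ is still $b$ for $\mu_1,\mu_2$, and still $\ov j$ for
$\mu_4$. Hence $\ve_j(\mu)>0$, contradicting (R1).

For $\mu_3,\mu_5$ apply $s_0,s_1,\ldots,s_n,s_{n-1},\ldots,s_j$. The signatures of
$\nu$ differ from those of a core only at the two occurrences of $s_j$. There they
are $+-+$ and $++-$, so every step is allowed. In $\mu$, the step $s_0$ turns a
part $p$ into $p+1$. The steps $s_1,\ldots,s_{j-1}$ meet only signs $+$, and the
last of them raises the smallest part from $\ov j$ to $\ov{j-1}$. The remaining
steps leave this part alone. At the end $k_{j-1}=0$ and $\ve_{j-1}(\mu)>0$, a
contradiction.

\emph{It remains to treat $x=0$.} By now, every bad pair is obtained by allowed
ascents from a terminal pair of this last kind. We claim that all such pairs have
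the following property.

\begin{itemize}
\item[($*$)] No entry of $y$ equals 1, and some entry equals 0. If $y_b$ is the
first zero entry, then all entries $-1$ precede it, and $\nu$ is the core with two
additional parts $\ov b{}'$ and $b$.
\end{itemize}

This holds at the terminal pair, and we check that allowed ascents preserve it.
If $b=1$, the $0$-signature of $\nu$ is $+,--,++$, so $s_0$ is not allowed. Any
other ascent $s_0$ or $s_n$ does not involve runner $b$, and creates an entry of
absolute value at least 2. An ascent $s_i$ with $0<i<n$ that involves runner $b$
has $k_i\ge2$ by ($*$). So it is allowed, and it exchanges the two runners. The
remaining ascents clearly preserve ($*$), which proves the claim.

Now start from the terminal pair. While $b>1$ we have $y_1=-1$, and we apply
$s_0,s_1,\ldots,s_{b-1}$. These are allowed ascents, and they decrease $b$ by one.
We arrive at $y=(0,2^j,0^{n-j-1})$, where $k_0=1$ and $\rho_0(\nu)=1$.

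The partition $\mu_2$ remains a core with additional parts $p,\ov b,b$ all the
way, its signature at each $s_0$ being $+,++,-+$. So it ends with a part 1, which
contradicts (R1).

For $\mu_1,\mu_3,\mu_5$ the initial value of $\pi(\mu)$ is $0,2,2$ respectively,
while $\pi(\nu)=1$. Thus $\pi(\mu)-\pi(\nu)$ is odd. The partition $\tf_0\mu$ has
$y_1=1$, so by ($*$) it belongs to no bad pair. Hence
$P(\tf_0\mu)=G(\tf_0\mu)$, and Lemma \ref{LPAR} gives $a_{\nu\mu}=0$. This last
contradiction proves Theorem \ref{TH1}.
\qed

\section{Blocks of weight four}

Let $\sigma$ be the empty partition if $p=5$, and any core with
$y_{n-2}=y_{n-1}=y_n=0$ if $p\ge7$. Define two partitions with core $\sigma$ and
weight four by
\[
\nu=\sigma\sqcup(3n+2,3n,n+2,n),\qquad
\mu=\begin{cases}(6,5,4,3,2)&(p=5),\\
\sigma\sqcup(3n,3n-1,n+3,n+2)&(p\ge7).\end{cases}
\]

\begin{theorem}\label{TH2}
For every $p\ge5$ we have $P(\nu)=G(\nu)$ and
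\[
P(\mu)=G(\mu)+G(\nu).
\]
No positive multiple of the specialization of $G(\mu)$ at $q=1$ is a projective
character.
\end{theorem}

\proof
Put $t=q^2$. We shall exhibit vectors $W$ and $A$, each obtained by applying
divided powers to a core, with coordinates in $\Z[q]$ and such that
\begin{equation}\label{WA}
W\equiv\ket\mu+\ket\nu,\qquad A\equiv\ket\nu\pmod q,
\end{equation}
\begin{equation}\label{EN}
e_nW=(t+t^{-1})B_1,\qquad e_nA=B_2 .
\end{equation}
Here $B_1$ and $B_2$ will have coordinates in $\Z[q]$ and be congruent modulo $q$
to two distinct vectors $\ket\lambda$.

Grant this for the moment. All four vectors are bar-invariant. So $A=G(\nu)$ and
$W=G(\mu)+G(\nu)$, while $B_1$ and $B_2$ are distinct canonical basis vectors of
weight two. By Theorem \ref{TH1}, $B_1$ and $B_2$ belong to the basis $P$. Now
\[
e_nG(\mu)=(t+t^{-1})B_1-B_2
\]
has a negative coefficient at $q=1$. By (P1) and (P4), this proves the last
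assertion of the theorem.

By (P1), $W$ and $A$ are combinations of the basis $P$ with bar-invariant
coefficients in $\N[q,q^{-1}]$. Their norms lie in $2+q\Z[q]$ and $1+q\Z[q]$. By
(P2) and Lemma \ref{LMOVE}, it follows that $A=P(\nu)$. It also follows that $W$
is either a single element of the basis $P$, or a sum of two such elements that
are both canonical. The latter would make $G(\mu)$ projective. So $W$ is a single
element, and Lemma \ref{LMOVE}(i) identifies it as $P(\mu)$.

\medskip
\emph{Construction for $p\ge7$.} For $1\le i<j\le6$ and $1\le k<l\le6$, let
$[ij|kl]$ denote the basis vector indexed by
\[
\sigma\sqcup(p+n-3+l,\ p+n-3+k,\ n-3+j,\ n-3+i).
\]
On these digits, $f_{n-2}$ acts by $1\to2$ and $5\to6$, $f_{n-1}$ by $2\to3$ and
$4\to5$, and $f_n$ by $3\to4$. The parts of $\sigma$ play no role. The vectors
$[12|12]$ and $[24|24]$ are indexed by cores, while $\ket\mu=[56|12]$ and
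$\ket\nu=[35|24]$. We find successively
\begin{align*}
X_1&=f_{n-2}f_nf_{n-1}[12|12]=[24|12]+t[12|24],\\
X_2&=f_nf_{n-1}^{(2)}X_1
 =[45|12]+t[34|14]+t^2[25|14]+t[14|34]\\
 &\hspace{3.2cm}+t^2[14|25]+t^3[12|45],\\
X&=f_{n-2}X_2
 =[46|12]+t[34|24]+t[26|14]+t^2[25|24]\\
 &\hspace{2.4cm}+t[24|34]+t^2[24|25]+t^2[14|26]+t^3[12|46].
\end{align*}
Set $W=f_{n-1}X$ and $A=f_{n-1}^{(2)}[24|24]$. Their coordinates are displayed in
Table \ref{TAB}, which gives (\ref{WA}). Applying $e_n$ to the columns gives
(\ref{EN}), with
\[
B_1=[36|13]+t[35|23]+t[23|35]+t^2[13|36],\qquad B_2=[35|23]+t^2[23|35].
\]

\begin{table}[t]
\centering
\caption{\label{TAB}The vectors $W$ and $A$ for $p\ge7$. The second column gives
the partition when $p=7$ and $\sigma=\emptyset$.}
\medskip
\begin{tabular}{lllll}
\hline
 & & $W=P(\mu)$ & $A=G(\nu)$ & $W-A=G(\mu)$\\
\hline
$[56|12]$&$(9,8,6,5)$&$1$&$0$&$1$\\
$[46|13]$&$(10,8,6,4)$&$t$&$0$&$t$\\
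$[36|14]$&$(11,8,6,3)$&$t$&$0$&$t$\\
$[35|24]$&$(11,9,5,3)$&$1+t^2$&$1$&$t^2$\\
$[34|34]$&$(11,10,4,3)$&$2t$&$t$&$t$\\
$[25|34]$&$(11,10,5,2)$&$2t^2$&$t^2$&$t^2$\\
$[26|15]$&$(12,8,6,2)$&$t^2$&$0$&$t^2$\\
$[34|25]$&$(12,9,4,3)$&$2t^2$&$t^2$&$t^2$\\
$[25|25]$&$(12,9,5,2)$&$2t^3$&$t^3$&$t^3$\\
$[24|35]$&$(12,10,4,2)$&$t^2+t^4$&$t^4$&$t^2$\\
$[15|26]$&$(13,9,5,1)$&$t^2$&$0$&$t^2$\\
$[14|36]$&$(13,10,4,1)$&$t^3$&$0$&$t^3$\\
$[13|46]$&$(13,11,3,1)$&$t^3$&$0$&$t^3$\\
$[12|56]$&$(13,12,2,1)$&$t^4$&$0$&$t^4$\\
\hline
\end{tabular}
\end{table}

\medskip
\emph{Construction for $p=5$.} The partitions $(4,3)$ and $(8,6,3,1)$ are cores.
We find
\begin{align*}
X_1&=f_0^{(3)}f_2f_1^{(2)}f_0^{(2)}\ket{43}=\ket{6531}+t\ket{861},\\
X_2&=f_2f_1^{(2)}X_1=\ket{6543}+t\ket{8532}+t^2\ket{8541}+t\ket{873}\\
 &\hspace{2.8cm}+t^2\ket{963}+t^3\ket{981},\\
X&=f_0X_2=\ket{65431}+q\ket{6553}+q^2\ket{85321}+(q^2+q^4)\ket{8632}\\
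 &\hspace{1.9cm}+q^3\ket{8551}+(q^4+q^6)\ket{8641}+q^2\ket{8731}+q^4\ket{9631}\\
 &\hspace{1.9cm}+q^3\ket{10,6,3}+q^5\ket{10,8,1}.
\end{align*}
Set $W=f_1X$ and
\begin{align*}
A=f_1^{(2)}\ket{8631}={}&\ket{8642}+t\ket{8732}+t^2\ket{8741}\\
&+t^2\ket{9632}+t^3\ket{9641}+t^4\ket{9731}.
\end{align*}
In $W$, the coefficient of $\ket{65432}$ is 1, that of $\ket{8642}$ is
$1+t+t^2+t^3$, and all the others lie in $q\Z[q]$. This gives (\ref{WA}). Finally
$e_2W=f_1e_2X$, and (\ref{EN}) holds with
\begin{align*}
B_1&=\ket{75421}+q\ket{7552}+(q^2+q^4)\ket{7642}+q^2\ket{9721}+q^3\ket{10,7,2},\\
B_2&=\ket{7642}+q^4\ket{9721}.
\end{align*}
This completes the proof.
\qed

For $\sigma=\emptyset$, all the partitions of Table \ref{TAB} receive the same
normalizing power of 2. So the column $W$, evaluated at $t=1$, is a column of the
reduced decomposition matrix of $\SP_{4p}$. Six of its entries equal 2 where the
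conjecture predicts 1.

\begin{corollary}
{\rm(i)} For $p\ge5$, the LT conjecture holds for $m<3p$ and fails for $m=4p$.

{\rm(ii)} For $p\ge11$ and every $w\ge4$, some canonical basis vector of weight
$w$ does not specialize to a positive multiple of a projective character.

{\rm(iii)} For all sufficiently large $p$, the LT conjecture fails for every $m$
with $4p\le m<p^2$.
\end{corollary}

\proof
Part (i) follows from Theorem \ref{TH1}, and from Theorem \ref{TH2} with
$\sigma=\emptyset$.

For (ii), choose $\sigma$ with $y_1=-r$, where $r=w-4$. This is possible because
$n\ge4$. No partition occurring in $G(\mu)$ has a part congruent to 0 or 1 modulo
$p$. Hence $f_0G(\mu)$ is the canonical basis vector $G(\mu\sqcup(1))$, of weight
$4+r$, and $e_0f_0G(\mu)=[2r+1]G(\mu)$. If this vector specialized to a positive
multiple of a projective character, so would $G(\mu)$.

For (iii) we need an admissible core $\sigma$ of each size less than $p^2$.
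Runner 1 supplies the sizes $p\binom e2+e$ for $e\ge0$. These include 0 and 1, and
their gaps below $p^2$ are $O(p^{3/2})$. For $n\ge7$, distinct parts from
$\{2,\ldots,n-3\}$ supply every size from 2 to $\binom{n-2}2-3$. For large $p$
this range covers the gaps.
\qed

\section{Discussion}

For $p=3$ the LT conjecture concerns only $m\le8$, where it was checked in
\cite{LT}. The set of primes for which it holds is therefore $\{3\}$. For $p\ge5$
the range $m<p^2$ has to be replaced by one that is linear in $p$. The failure is
also of a different kind from that of James's conjecture: it comes from a single
computation, which is the same for all $p\ge7$.

Two questions are left open. The first is whether $P=G$ in weight three. A
positive answer would show that $4p$ is exactly the first degree in which the
conjecture fails. Our argument does not extend as it stands, since $\rho_0=2$ can
occur in weight three and rule (R1) is then lost.

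The second is part (ii) of \cite[Conjecture 6.2]{LT}, which predicts that for
$m\ge p^2$ the adjustment coefficients are nonnegative at $q=1$. The coefficient
found in Theorem \ref{TH2} equals $+1$, so our examples do not contradict this
positivity.

\end{document}
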